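\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Reg}{\operatorname{Reg}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Jointly Targeted Local Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Local projections (LPs) are robust but noisy, whereas vector autoregressions (VARs) are precise but biased. We show that, in a locally misspecified VAR, the two should be combined jointly across horizons. We construct a feasible estimator of the impulse response path whose asymptotic mean-squared error is strictly below that of LP for every misspecification of order $T^{-1/2}$, as soon as three horizons are estimated. With Gaussian shocks, the same estimator comes within $198\lambda$ of the minimax risk over all estimators, simultaneously for every bound on the misspecification. Here $\lambda$ is the largest eigenvalue of the weighted difference between the LP and VAR variances. The order of this regret is optimal: every estimator has regret at least $\lambda/125$. With equally weighted horizons, $\lambda$ stays bounded as horizons are added, while the regret of every horizon-by-horizon combination, including targeted local projections, grows linearly. We also obtain a version of Pinsker's theorem with a dimension-free additive remainder.
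\end{abstract}

\section{Introduction}

Applied macroeconomists usually report an entire impulse response function (IRF), estimated either by the local projections of Jord\`a (2005) or by a structural VAR. Montiel Olea, Plagborg-M{\o}ller, Qian and Wolf (2026) formalize the choice in a locally misspecified VAR: LP has no asymptotic bias, and the VAR buys its lower variance with a bias of unknown size.

In that model, Nemtyrev and Boldea (2026) propose targeted local projections (TLP), which shrink LP toward the VAR at each horizon. Their main results, Theorems 3 and 4, give a risk criterion that is asymptotically unbiased for each fixed weight, and its minimizer. The minimizer remains random in the limit, so these results do not give the risk of TLP itself. They leave open whether targeting can be guaranteed to improve on LP, and how close it can come to the best possible estimator.

Related work on combining LP and VAR treats one coefficient at a time. Montiel Olea et al.\ (2026) derive the minimax linear weight when a bound on the misspecification is known, and Montiel Olea and Zubova (2026) compute the nonlinear counterpart. Armstrong, Kline and Sun (2025) solve the scalar problem of adapting to an unknown bound. Chen, Pesavento and Vonn\'ak (2026) average the two estimators when both are asymptotically unbiased. Joint shrinkage of IRFs appears in Plagborg-M{\o}ller (2016), Hansen (2016b) and Kitagawa and Martinalli (2026), with other targets.

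In this paper we study the risk of the whole path, accounting for the estimation of the weights, and obtain three results.

First, we construct a jointly targeted local projection (JTLP) estimator that strictly dominates LP whenever there are at least three horizons. It also satisfies an oracle inequality whose remainder does not involve the number of horizons. Both properties allow for conditional heteroskedasticity.

Second, for Gaussian shocks we determine the minimax risk over \emph{all} estimators, for every bound on the misspecification, up to $9\lambda/8$. We show that the unavoidable cost of not knowing the bound is of exact order $\lambda$, and that JTLP attains this order.

Third, combining LP and VAR horizon by horizon can do neither. No such rule dominates LP, and its regret is proportional to the sum of the eigenvalues instead of the largest one.

That dominance alone is possible in three dimensions goes back to Stein (1956) and, for unequal variances, Berger (1976). The new step is to obtain dominance together with a regret of optimal order, for every bound and every configuration of eigenvalues.

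Section~\ref{sec:model} sets up the model and the class of estimators. Section~\ref{sec:select} selects the shrinkage and states the main theorem. Section~\ref{sec:opt} gives the lower bounds, and Section~\ref{sec:concl} concludes. Proofs are in Appendix~\ref{app}.

\section{Model set-up}\label{sec:model}

\subsection{Data Generating Process}

We observe $y_1,\dots,y_T\in\mathbb R^k$ from the stationary solution of
\begin{equation}\label{dgp}
y_t=A_Ty_{t-1}+\Gamma_T\big(I+T^{-\zeta}\alpha(L)\big)\epsilon_t,\qquad \alpha(L)=\sum_{\ell\ge1}\alpha_\ell L^\ell,\qquad \zeta>0.
\end{equation}
Here $A_T=A+T^{-1/2}\dot A$ and $\Gamma_T=\Gamma+T^{-1/2}\dot\Gamma$, with $\dot\Gamma$ strictly lower triangular. The local parameter is $\vartheta=(\dot A,\dot\Gamma,\alpha)$. The case $\dot A=\dot\Gamma=0$ is the model of Nemtyrev and Boldea (2026). The perturbations express that $A$ and $\Gamma$ are unknown, which matters for the lower bounds. The following conditions are implied by their Assumptions 1 and 2.

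\begin{assumption}\label{a1}
(i) $\epsilon_t$ is a strictly stationary martingale difference sequence with variance $D=\operatorname{diag}(\sigma_1^2,\dots,\sigma_k^2)>0$. For some $\delta>0$, $\E\|\epsilon_t\|^{4+2\delta}<\infty$ and $\epsilon_t$ is strongly mixing of size $-(2+\delta)/\delta$. (ii) The eigenvalues of $A$ are nonzero and have modulus below one. (iii) $\Gamma$ is unit lower triangular. (iv) $\sum_\ell\|\alpha_\ell\|<\infty$.
\end{assumption}

As in Montiel Olea et al.\ (2026), the size of the misspecification is $\|\alpha\|^2=\sum_\ell\|D^{-1/2}\alpha_\ell D^{1/2}\|_F^2$. Let $J_i$ be the $i$th unit vector. The parameter of interest is the response $\beta=(\beta_1,\dots,\beta_H)'$ of variable $i$ to shock $j$,
\[
\beta_h=J_i'\Big(A_T^h\Gamma_T+T^{-\zeta}\sum_{\ell=1}^hA_T^{h-\ell}\Gamma_T\alpha_\ell\Big)J_j .
\]
For a fixed positive definite matrix $W$, the asymptotic risk of an estimator $\tilde\beta$ is
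\[
R(\tilde\beta,\vartheta)=\lim_{c\to\infty}\limsup_{T\to\infty}\E\min\big\{c,\;T(\tilde\beta-\beta)'W(\tilde\beta-\beta)\big\}.
\]
The truncation avoids assuming that the estimators have finite-sample moments.

\subsection{Baseline Estimators}

\textbf{Local projections.} $\hat\beta_h^{LP}$ is the coefficient on $y_{j,t}$ in the regression of $y_{i,t+h}$ on $y_{1,t},\dots,y_{j,t}$ and $p\ge1$ lags of $y_t$, with $p$ fixed. Recursive identification requires the contemporaneous controls when $j>1$.

\medskip\noindent\textbf{Vector autoregression.} $\hat\beta_h^{VAR}=J_i'\hat A^h\hat\Gamma J_j$, where $\hat A$ is the OLS estimator and $\hat\Gamma$ is the unit lower triangular Cholesky factor of the residual covariance matrix.

\medskip\noindent\textbf{Asymptotic properties.} The next result is a joint version of Propositions 3.1 and 3.2 of Montiel Olea et al.\ (2026) and of Theorem 2 of Nemtyrev and Boldea (2026). We prove it because the lower bounds use its explicit form.

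\begin{theorem}\label{t1}
Under Assumption~\ref{a1}, up to remainders $O_p(T^{-2\zeta})+o_p(T^{-1/2})$,
\[
\hat\beta^{LP}-\beta=T^{-1/2}Z_T^{LP},\qquad \hat\beta^{VAR}-\beta=T^{-\zeta}b+T^{-1/2}Z_T^{VAR}.
\]
The bias $b$ is linear in $\alpha$. The pair $(Z_T^{LP},Z_T^{VAR})$ is asymptotically centered normal, with variances $\Sigma^{LP},\Sigma^{VAR}$ and covariance $\Sigma^{COV}$ that do not depend on $\vartheta$. Define
\[
C=\Sigma^{LP}-\Sigma^{COV},\qquad \Omega=\Sigma^{LP}+\Sigma^{VAR}-\Sigma^{COV}-(\Sigma^{COV})'.
\]
If the shocks are i.i.d., then $C=\Omega=\Sigma^{LP}-\Sigma^{VAR}$ is positive definite and $b'\Omega^{-1}b\le\|\alpha\|^2$. In that case every $b\in\mathbb R^H$ arises from an $\alpha$ for which equality holds.
\end{theorem}

\begin{assumption}\label{a2}
$C$ and $\Omega$ are nonsingular, and consistent estimators $\hat C,\hat\Omega$ are available.
\end{assumption}

With i.i.d.\ shocks this holds automatically: one can evaluate the formula for $\Omega$ in the proof of Theorem~\ref{t1} at the VAR estimates.

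\subsection{Jointly Targeted Local Projections}

\textbf{Estimator.} Take a singular value decomposition
\[
W^{1/2}C\Omega^{-1/2}=USV',\qquad S=\operatorname{diag}(s_1,\dots,s_H),\qquad s_1\ge\dots\ge s_H>0,
\]
and put $\lambda=s_1^2$ and $\Lambda=\sum_ns_n^2$. With i.i.d.\ shocks, the $s_n^2$ are the eigenvalues of $W(\Sigma^{LP}-\Sigma^{VAR})$. Hats denote the same objects computed from $\hat C,\hat\Omega$. We consider estimators
\begin{equation}\label{est}
\hat\beta^{LP}-T^{-1/2}W^{-1/2}\hat U\,g(Y_T;\hat S),\qquad Y_T=\hat V'\hat\Omega^{-1/2}\sqrt T\,(\hat\beta^{LP}-\hat\beta^{VAR}).
\end{equation}

\medskip\noindent\textbf{Canonical problem.} For $\zeta=1/2$, $Y_T$ behaves like $Y\sim\mathcal N(\theta,I_H)$ with $\theta=-V'\Omega^{-1/2}b$. For the rules $g$ used below, the risk of \eqref{est} is $R_0+r(g,\theta)$, where
\begin{equation}\label{canon}
R_0=\tr W(\Sigma^{LP}-C\Omega^{-1}C'),\qquad r(g,\theta)=\E\|SY-g(Y)-S\theta\|^2 .
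\end{equation}
LP has risk $R_0+\Lambda$. Moreover $R_0\le\tr W\Sigma^{VAR}$, with equality for i.i.d.\ shocks.

\medskip\noindent\textbf{Direction-specific weights.} For a shrinkage level $\mu\ge0$, let $\kappa_n(\mu)=\min\{\mu,s_n\}$. The rule $g_n=\kappa_n(\mu)Y_n$ gives LP the weight $(1-\mu/s_n)_+$ in the $n$th direction. Thus $\mu=0$ is LP and, with i.i.d.\ shocks, $\mu=s_1$ is the VAR. If $\|\theta\|\le M$, this rule has $r\le\Psi_M(\mu)$, where
\begin{equation}\label{pinsker}
\Psi_M(\mu)=\mu^2M^2+\sum_n(s_n-\mu)_+^2,\qquad P(M)=\min_{\mu\ge0}\Psi_M(\mu).
\end{equation}
These are the linear minimax weights and risk of Pinsker (1980). Our task is to come close to $P(M)$ without knowing $M$, and never to exceed $\Lambda$.

\subsection{Comparison to Other Estimators}

\textbf{Dominating estimators.} Hansen (2016a) uses one common weight. He proves dominance under a trace condition, and a minimax property in the limit as the dimension grows. The closest result to ours is Tan (2015), whose estimator dominates and has a dimension-free regret over one scale class of priors or hyper-rectangles. It shrinks in a direction fixed in advance. In \eqref{pinsker} the direction $(\kappa_n(\mu))_n$ changes with $M$, so it must be learned too.

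\medskip\noindent\textbf{Aggregation.} For ordered smoothers with homoskedastic noise, Chernousova, Golubev and Krymova (2013) obtain a logarithmic remainder by exponential weighting, and Bellec and Yang (2020) a constant remainder by $Q$-aggregation. These bounds do not give dominance, since they allow the risk to exceed $\Lambda$. We use exponential weights, and apply Stein's identity to the mixture as George (1986) and Leung and Barron (2006) do. Our weights and prior differ from theirs and are designed to deliver both properties.

\section{Selecting the Shrinkage Parameter}\label{sec:select}

We define $g$ for $s_1=1$ and extend it by $g(Y;S)=s_1g(Y;S/s_1)$.

\medskip\noindent\textbf{Objective function.} For fixed $\mu\in(0,1]$, an unbiased estimate of the risk reduction over LP is
\[
G(\mu)=\sum_n\big\{2s_n\kappa_n(\mu)-\kappa_n(\mu)^2Y_n^2\big\}.
\]
Instead of maximizing $G$, we average over $\mu$ with weights $e^{f(\mu)}$, where
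\[
f(\mu)=\frac18\sum_n\big\{s_n\log\kappa_n(\mu)-\kappa_n(\mu)Y_n^2\big\}.
\]
The two criteria are linked by $G'(\mu)=16\mu f'(\mu)$.

\medskip\noindent\textbf{Prior.} For $0\le\mu\le\mu'\le1$ with $\mu'>0$, let
\[
d(\mu,\mu')=\sum_n\frac{s_n}{\kappa_n(\mu')}\big\{\kappa_n(\mu')-\kappa_n(\mu)\big\}^2 .
\]
This is strictly decreasing in $\mu$ and increasing in $\mu'$. Set $\mu_0=1$. If $\mu_m>0$ and $d(0,\mu_m)>100$, let $\mu_{m+1}$ solve $d(\mu_{m+1},\mu_m)=100$. Otherwise let $\mu_{m+1}=0$. Since $d(\mu,\mu')\le\sum_ns_n\{\kappa_n(\mu')-\kappa_n(\mu)\}$, at most $\Lambda/100$ of $\mu_1,\mu_2,\dots$ are positive. Let $\pi$ be the measure on $(0,1]$ with
\[
\Pi(\mu):=\pi([\mu,1])=2^{N(\mu)}/\mu,\qquad N(\mu)=\#\{m\ge1:\mu_m\ge\mu\}.
\]
It has density $\Pi(\mu)/\mu$, a unit atom at $1$, and an atom of mass $\Pi(\mu_m)/2$ at each positive $\mu_m$, $m\ge1$. The density yields dominance, and the atoms at the $\mu_m$ yield adaptation.

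\medskip\noindent\textbf{Estimator.} If $\sum_ns_n\ge9$, then $e^{f(\mu)}=O(\mu^{9/8})$ near zero, so $\mathcal Z=\int e^fd\pi$ is finite. Define
\[
Q(d\mu)=\mathcal Z^{-1}e^{f(\mu)}\pi(d\mu),\qquad g_n^{EW}(Y)=\E_Q[\kappa_n(\mu)]\,Y_n .
\]
When $\sum_ns_n$ is small, we use a James--Stein rule from the class in Theorem 1 of Tan (2015):
\[
g^{JS}(Y)=s_*\frac{BY}{\|BY\|^2},\qquad B=\operatorname{diag}\big(\min\{1,s_3/s_n\}\big),\qquad s_*=\sum_{n\ge3}s_n .
\]
The estimator $\hat\beta^{JTLP}$ is \eqref{est} with
\[
g=\chi g^{EW}+(1-\chi)g^{JS},\qquad \chi=\min\Big\{1,\Big(\sum_ns_n-9\Big)_+\Big\}.
\]
For $H\le2$ we set $g=0$. Computing JTLP requires one singular value decomposition and one-dimensional integrals.

\begin{theorem}\label{t2}
\underline{Dominance and adaptation}. Let Assumptions~\ref{a1}--\ref{a2} hold and $H\ge3$.
\begin{enumerate}
\item[(i)] If $\zeta=1/2$, then for every $\vartheta$, with $\|\theta\|^2=b'\Omega^{-1}b$,
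\[
R(\hat\beta^{JTLP},\vartheta)<R(\hat\beta^{LP},\vartheta)\qquad\text{and}\qquad R(\hat\beta^{JTLP},\vartheta)\le R_0+P(\|\theta\|)+196\lambda .
\]
\item[(ii)] If $\zeta>1/2$, or if $\zeta>1/4$ and $b=0$, both inequalities hold with $\theta=0$.
\item[(iii)] If $0<\zeta<1/2$ and $b\ne0$, then $\sqrt T(\hat\beta^{JTLP}-\hat\beta^{LP})\stackrel p\to0$.
\end{enumerate}
\end{theorem}

Since $P(0)=0$, JTLP loses at most $196\lambda$ relative to a correctly specified VAR. When $\sum_ns_n\le9s_1$, it has a closed form, and by Lemma~\ref{l1} it improves on LP by at least $s_*^2/(H+\|\theta\|^2)$. The condition $H\ge3$ is Stein's: in dimensions one and two the usual estimator of a normal mean is admissible.

\section{Optimality}\label{sec:opt}

Let $\zeta=1/2$. Define the minimax risk and the regret by
\[
R^*(M)=\inf_{\tilde\beta}\sup_{\vartheta:\|\alpha\|\le M}R(\tilde\beta,\vartheta),\qquad
\Reg(\tilde\beta)=\sup_{M\ge0}\Big\{\sup_{\vartheta:\|\alpha\|\le M}R(\tilde\beta,\vartheta)-R^*(M)\Big\}.
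\]
The infimum is over all sequences of estimators based on $y_1,\dots,y_T$. They may depend on $M$ and need not be combinations of LP and VAR.

\begin{theorem}\label{t3}
\underline{Minimax risk and optimal regret}. Let Assumption~\ref{a1} hold with i.i.d.\ Gaussian shocks. For every $H\ge1$, $W>0$ and $M\ge0$,
\[
\tr W\Sigma^{VAR}+P(M)-\tfrac98\lambda\;\le\;R^*(M)\;\le\;\tr W\Sigma^{VAR}+P(M).
\]
Moreover,
\[
\frac{\lambda}{125}\;\le\;\inf_{\tilde\beta}\Reg(\tilde\beta)\;\le\;\Reg(\hat\beta^{JTLP})\;\le\;198\lambda .
\]
\end{theorem}

Pinsker's theorem equates the linear and nonlinear minimax risks up to a factor $1+o(1)$; Allard (2025) studies the error term. Our Lemma~\ref{l4} bounds their difference by $9\lambda/8$ in every dimension.

\medskip\noindent\textbf{Comparison to horizon-by-horizon rules.} Call an estimator \emph{horizon-by-horizon} if, up to $o_p(T^{-1/2})$,
\[
\tilde\beta_h=\hat\beta_h^{VAR}+\sqrt{\Omega_{hh}/T}\;\delta_h(X_h),\qquad X_h=\sqrt{T/\Omega_{hh}}\;(\hat\beta_h^{LP}-\hat\beta_h^{VAR}),
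\]
for almost everywhere continuous functions $\delta_h$. With i.i.d.\ shocks, this covers fixed weights, pretests, and the scalar rules of Armstrong et al.\ (2025) and Montiel Olea and Zubova (2026). TLP is the case $\delta_h(x)=(1-x^{-2})_+x$, a rule whose scalar risk is studied by Magnus (2002).

\begin{theorem}\label{t4}
In the setting of Theorem~\ref{t3}, let $W$ be diagonal and $\tilde\beta$ horizon-by-horizon.
\begin{enumerate}
\item[(i)] Unless $\delta_h(x)=x$ a.e.\ for all $h$, we have $R(\tilde\beta,\vartheta)>R(\hat\beta^{LP},\vartheta)$ for some $\vartheta$.
\item[(ii)] $\Reg(\tilde\beta)\ge\Lambda/64$.
\item[(iii)] TLP has regret at least $0.33\Lambda$, and for some $\vartheta$ its risk exceeds that of LP by at least $0.24\Lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
In the setting of Theorem~\ref{t3}, let $W=I_H$ and $H\to\infty$. Then $\lambda$ is bounded and $\Lambda/H$ has a positive limit. Hence JTLP has bounded regret, while the regret of horizon-by-horizon rules grows at least linearly in $H$. If also $M\to\infty$, at any rate, then $\sup_{\|\alpha\|\le M}R(\hat\beta^{JTLP},\vartheta)/R^*(M)\to1$.
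\end{corollary}

\section{Conclusion}\label{sec:concl}

Targeting LP toward the VAR jointly across horizons gives an estimator that dominates LP and adapts to the unknown size of the misspecification at the smallest possible order of regret. Neither property is available one horizon at a time.

The results have limits. The constants $1/125$ and $198$ are far apart, and the upper regret bound adds to dominance only when $\Lambda/\lambda$ is large. The bounds are uniform in $H$, but $T\to\infty$ is taken first. The guarantees concern the path and not each horizon separately. We do not construct confidence intervals or assess finite-sample performance.

\appendix
\section{Proofs}\label{app}

Lemmas~\ref{l1}--\ref{l5} concern the canonical problem \eqref{canon}. By scaling we take $s_1=1$ in them. Stein's (1981) identity reads
\[
r(g,\theta)=\Lambda+\E\Big[\|g\|^2-2\sum_ns_n\,\partial g_n/\partial Y_n\Big].
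\]
The function $\Psi_M$ is convex. It is minimized at the $\mu^*\in(0,1]$ that solves $\sum_n(s_n/\mu^*-1)_+=M^2$. Put $\tau_n^2=s_n/\kappa_n(\mu^*)-1$, so that $\sum_n\tau_n^2=M^2$. For $\mu\le\mu^*$ we have $\Psi_M(\mu)=\sum_n\{\kappa_n(\mu)^2\tau_n^2+(s_n-\kappa_n(\mu))^2\}$. Completing each square gives
\begin{equation}\label{sq}
P(M)=\sum_n\frac{s_n^2\tau_n^2}{1+\tau_n^2},\qquad \Psi_M(\mu)=P(M)+d(\mu,\mu^*)\quad\text{for }0\le\mu\le\mu^*.
\end{equation}

\begin{lemma}[Dominance]\label{l1}
If $H\ge3$, then $r(g^{JS},\theta)\le\Lambda-s_*^2/(H+\|\theta\|^2)$. If $\sum_ns_n\ge9$, then $\E_QG>0$ for every $Y$, and $r(g^{EW},\theta)\le\Lambda-\E\,\E_QG<\Lambda$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l1}.} Since $s_nB_{nn}=\min\{s_n,s_3\}$,
\[
\sum_ns_n\frac{\partial g_n^{JS}}{\partial Y_n}\ge\frac{s_*\big(\sum_n\min\{s_n,s_3\}-2s_3\big)}{\|BY\|^2}=\frac{s_*^2}{\|BY\|^2}=\|g^{JS}\|^2 .
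\]
The first claim follows from $\|BY\|\le\|Y\|$ and Jensen's inequality.

Write $\bar\kappa_n=\E_Q\kappa_n$. Differentiating under the integral gives $\partial\bar\kappa_n/\partial Y_n=-\frac14Y_n\operatorname{Var}_Q\kappa_n$. Therefore
\[
\|g^{EW}\|^2-2\sum_ns_n\frac{\partial g_n^{EW}}{\partial Y_n}=-\E_QG-\sum_n\Big(1-\frac{s_n}2\Big)Y_n^2\operatorname{Var}_Q\kappa_n\le-\E_QG .
\]
Integrating $G'=16\mu f'$ by parts,
\begin{equation}\label{layer}
G(\mu)=16\int_0^\mu\{f(\mu)-f(\nu)\}\,d\nu .
\end{equation}
Hence $\E_QG=16\int_0^1I(\nu)\,d\nu$, where $I(\nu)=\E_Q[1\{\mu>\nu\}(f(\mu)-f(\nu))]$. We use the inequality $e^x(x-y)\ge e^x-e^y$, and the fact that $\Pi(\nu)\,d\nu\le\nu\,\pi(d\nu)$ as measures on $(0,1)$. For $0\le\nu_0<1$ they give
\begin{align}
\int_{\nu_0}^1I(\nu)\,d\nu&\ge\E_Q(\mu-\nu_0)_+-\mathcal Z^{-1}\int_{\nu_0}^1e^{f(\nu)}\Pi(\nu)\,d\nu\nonumber\\
&\ge\E_Q(\mu-\nu_0)_+-\E_Q[\mu1\{\nu_0<\mu<1\}]\;\ge\;Q(\{1\})-\nu_0 .\label{key}
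\end{align}
Taking $\nu_0=0$ shows that $\E_QG\ge16Q(\{1\})>0$. $\square$

\medskip
For $0<\mu\le\mu'\le1$, define
\[
K(\mu,\mu')=\sum_ns_n\,\phi\big(\kappa_n(\mu)/\kappa_n(\mu')\big),\qquad \phi(x)=x-1-\log x .
\]
For $x,y\in(0,1]$ we have $\phi(xy)-\phi(x)-\phi(y)=(1-x)(1-y)\ge0$ and $\phi(x)\ge(1-x)^2/2$. Thus, for $\mu\le\nu\le\mu'$,
\begin{equation}\label{super}
K(\mu,\mu')\ge K(\mu,\nu)+K(\nu,\mu'),\qquad K(\mu,\mu')\ge d(\mu,\mu')/2 .
\end{equation}

\begin{lemma}[Exponential moments]\label{l2}
If $\|\theta\|\le M$, $0<\mu\le\mu'\le\mu^*$ and $0\le x\le2$, then
\[
\E\exp\big\{x\big(f(\mu)-f(\mu')\big)\big\}\le\exp\big\{-\tfrac x8\big(1-\tfrac x2\big)K(\mu,\mu')\big\}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l2}.} Put $\varepsilon=x/8\le1/4$, $c_n=\kappa_n(\mu')-\kappa_n(\mu)$ and $\rho_n=c_n/\kappa_n(\mu')\in[c_n,1)$. The exponent on the left is $\varepsilon\sum_n\{c_nY_n^2+s_n\log(1-\rho_n)\}$. With $q(c)=\varepsilon c/(1-2\varepsilon c)$,
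\[
\log\E e^{\varepsilon c_nY_n^2}=-\tfrac12\log(1-2\varepsilon c_n)+\theta_n^2q(c_n)\le(1+\theta_n^2)\,q(c_n).
\]
We have $c_n\le\mu'-\mu$, with equality when $s_n>\mu'$. Also $M^2\le\sum_n(s_n/\mu'-1)_+$, because $\mu'\le\mu^*$. Hence
\[
\sum_n\theta_n^2q(c_n)\le M^2q(\mu'-\mu)\le\sum_n\Big(\frac{s_n}{\kappa_n(\mu')}-1\Big)q(c_n).
\]
The logarithm of the expectation in the lemma is therefore at most
\[
\varepsilon\sum_ns_n\Big\{\frac{\rho_n}{1-2\varepsilon\rho_n}+\log(1-\rho_n)\Big\}.
\]
Now $\rho/(1-2\varepsilon\rho)-\rho=\sum_{m\ge2}(2\varepsilon)^{m-1}\rho^m\le4\varepsilon\sum_{m\ge2}\rho^m/m=4\varepsilon\phi(1-\rho)$, since $m2^{2-m}\le2$ for $m\ge2$. So each term in braces is at most $-(1-4\varepsilon)\phi(1-\rho_n)$. $\square$

\begin{lemma}[Adaptation]\label{l3}
If $\sum_ns_n\ge9$, then $r(g^{EW},\theta)\le P(\|\theta\|)+196$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l3}.} \emph{Step 1: a comparison point.} Let $M=\|\theta\|$. Take the smallest $m\ge1$ with $\mu_m\le\mu^*$, and write $\bar\mu=\mu_m$. By \eqref{sq},
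\[
\Psi_M(\bar\mu)-P(M)=d(\mu_m,\mu^*)\le d(\mu_m,\mu_{m-1})\le100 .
\]
If $\bar\mu=0$, then $\Psi_M(\bar\mu)=\Lambda$ and Lemma~\ref{l1} finishes the proof. Suppose $\bar\mu>0$. Since $\Lambda-\E G(\bar\mu)\le\Psi_M(\bar\mu)$, by Lemma~\ref{l1} it suffices to show that $\E[G(\bar\mu)-\E_QG]\le96$. By \eqref{layer} and \eqref{key},
\begin{equation}\label{dec}
G(\bar\mu)-\E_QG\le16\bar\mu+16\int_0^{\bar\mu}\E_Q\big[f(\bar\mu)-f(\mu\vee\nu)\big]\,d\nu .
\end{equation}
We show that the integrand has expectation at most $5$ for each $\nu<\bar\mu$. This gives the bound $96$.

\emph{Step 2: prior mass below $\bar\mu$.} For $\mu<\bar\mu$, abbreviate $K_\mu=K(\mu,\bar\mu)$. By \eqref{super}, each grid step contributes at least $50$ to $K$, so $N(\mu)-N(\bar\mu)\le K_\mu/50$. Moreover,
\[
\sum_{n:s_n\ge\bar\mu}s_n\ge\sum_n(s_n-\mu_1)_+^2=d(\mu_1,1)=100 .
\]
It follows that $K_\mu\ge100\,\phi(\mu/\bar\mu)\ge100\{\log(\bar\mu/\mu)-1\}$. Combining the two bounds,
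\[
\Pi(\mu)\le\Pi(\bar\mu)\exp\{1+(1+2\log2)K_\mu/100\}.
\]
Since $24(1+2\log2)/100<0.573$,
\begin{align}
\int_{\mu<\bar\mu}e^{-K_\mu/24}\,d\pi&=\int_0^\infty e^{-x}\,\pi\{\mu<\bar\mu:K_\mu\le24x\}\,dx\nonumber\\
&\le\Pi(\bar\mu)\int_0^\infty e^{-x}(e^{1+0.573x}-1)\,dx\le5.37\,\Pi(\bar\mu).\label{mass}
\end{align}

\emph{Step 3: the integrand.} Let $\Xi=\E_Q\exp\{\frac12(f(\bar\mu)-f(\mu\vee\nu))\}$. By Jensen's inequality, the integrand in \eqref{dec} has expectation at most $2\log\E\Xi$. The atom at $\bar\mu$ gives $\mathcal Z\ge\frac12\Pi(\bar\mu)e^{f(\bar\mu)}$.

By Cauchy--Schwarz, the region $\mu\ge\bar\mu$ contributes at most $\{\Pi(\bar\mu)e^{f(\bar\mu)}/\mathcal Z\}^{1/2}\le\sqrt2$ to $\Xi$. The region $\mu<\bar\mu$ contributes at most
\[
\frac2{\Pi(\bar\mu)}\int_{\mu<\bar\mu}\exp\Big\{\tfrac12\big(f(\mu)-f(\mu\vee\nu)\big)+\tfrac12\big(f(\mu)-f(\bar\mu)\big)\Big\}\,d\pi .
\]
Apply H\"older's inequality with exponents $4$ and $4/3$, and Lemma~\ref{l2} with $x=2$ and $x=2/3$. The exponential then has expectation at most $1\cdot(e^{-K_\mu/18})^{3/4}=e^{-K_\mu/24}$. By \eqref{mass}, $\E\Xi\le\sqrt2+10.74<e^{5/2}$. $\square$

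\medskip
The next lemma adapts the integration by parts behind the van Trees inequality (Gill and Levit, 1995) to a prior on the sphere.

\begin{lemma}[Pinsker bound with additive remainder]\label{l4}
For every $g$ and $M\ge0$, $\sup_{\|\theta\|\le M}r(g,\theta)\ge P(M)-9/8$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l4}.} Assume $M>0$. Draw $\xi\sim\mathcal N(0,\operatorname{diag}(\tau_n^2))$ and put $\bar\xi=\xi/\|\xi\|$. Let $\theta=M\bar\xi$ and $Y=\theta+Z$, with $Z$ an independent standard normal vector. Fix $n$ with $\tau_n>0$, and define
\[
w=\frac{\tau_n^2}{1+\tau_n^2},\qquad \omega=\frac wM\Big(\frac{\|\xi\|\xi_n}{\tau_n^2}-\bar\xi_n\Big),\qquad \gamma=(1-w)J_n+w\bar\xi_n\bar\xi .
\]
Let $\varphi$ be smooth with compact support. The map $\xi\mapsto\|\xi\|\varphi(M\bar\xi+Z)$ is Lipschitz, so Gaussian integration by parts in $\xi_n$ gives
\[
\E[\omega\varphi(Y)]=w\,\E[(J_n-\bar\xi_n\bar\xi)'\nabla\varphi(Y)].
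\]
Integration by parts in $Z$ gives $\E[\gamma'Z\,\varphi(Y)]=\E[\gamma'\nabla\varphi(Y)]$. Adding,
\[
\E[(\omega+\gamma'Z)\varphi(Y)]=\E\,\partial_n\varphi(Y)=\E[Z_n\varphi(Y)].
\]
Hence $\E[Z_n\mid Y]=\E[\omega+\gamma'Z\mid Y]$, and
\[
\E\operatorname{Var}(\theta_n\mid Y)=1-\E\big(\E[Z_n\mid Y]\big)^2\ge1-\E\omega^2-\E\|\gamma\|^2 .
\]
Using $\E\|\xi\|^2\xi_n^2=\tau_n^2(M^2+2\tau_n^2)$,
\[
\E\omega^2=\frac{w^2}{\tau_n^2}+\frac{w^2}{M^2}\E\bar\xi_n^2,\qquad \E\|\gamma\|^2=(1-w)^2+(2w-w^2)\E\bar\xi_n^2 .
\]
Since $w^2/M^2\le w^2/\tau_n^2=w(1-w)$, we obtain
\[
\E\operatorname{Var}(\theta_n\mid Y)\ge w-(3w-2w^2)\E\bar\xi_n^2\ge w-\tfrac98\E\bar\xi_n^2 .
\]
Multiply by $s_n^2\le1$ and sum over $n$. By \eqref{sq} and $\|\bar\xi\|=1$, the Bayes risk is at least $P(M)-9/8$. $\square$

\medskip
The next argument is a constrained risk inequality in the spirit of Brown and Low (1996).

\begin{lemma}[Cost of adaptation]\label{l5}
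If $r(g,\theta)\le P(\|\theta\|)+\rho$ for all $\theta$, then $\rho\ge1/125$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{l5}.} Choose $M$ so that $\sum_n\tau_n^4=1/4$. Then $\tau_n^2\le1/2$ for all $n$, so $\mu^*\ge2/3$ and $v:=\sum_ns_n^2\tau_n^4\ge1/9$. By \eqref{sq}, $P(M)\le\sum_ns_n^2\tau_n^2-\frac23v$.

Write $\delta=SY-g(Y)$. At $\theta=0$ the hypothesis gives $\E_0\|\delta\|^2\le\rho$. Now give $\theta_n=\pm\tau_n$ independent fair signs. Then $\E[\delta_n\theta_n]=\tau_n\E_0[\delta_n\mathcal L_n]$, where
\[
\mathcal L_n=e^{-M^2/2}\sinh(\tau_nY_n)\prod_{m\ne n}\cosh(\tau_mY_m),\qquad
\E_0\mathcal L_n^2=\sinh(\tau_n^2)\prod_{m\ne n}\cosh(\tau_m^2)\le\tau_n^2e^{1/8}.
\]
The last step uses $\sinh x\le x\cosh x$ and $\cosh x\le e^{x^2/2}$. By Cauchy--Schwarz, the average risk is at least $\sum_ns_n^2\tau_n^2-2e^{1/16}\sqrt{\rho v}$. It is also at most $P(M)+\rho$. So $x=\sqrt{\rho/v}$ satisfies $x^2+2e^{1/16}x\ge2/3$. This forces $x>0.27$, and $\rho>0.27^2/9>1/125$. $\square$

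\bigskip\noindent\textbf{Proof of Theorem~\ref{t1}.} We write $A,\Gamma$ for $A_T,\Gamma_T$. The bounds below are uniform near the limiting values, and replacing $A_T,\Gamma_T$ by their limits in the final expressions changes them by $o_p(T^{-1/2})$.

\emph{Notation.} Let $\eta=T^{-\zeta}$, $z_t=D^{-1/2}\epsilon_t$, $a_\ell=D^{-1/2}\alpha_\ell D^{1/2}$, $\Theta_h=A^h\Gamma D^{1/2}$ and $\Upsilon=\sum_{h\ge0}\Theta_h\Theta_h'$. Equip sequences of $k\times k$ matrices with the inner product $\langle u,a\rangle=\sum_{\ell\ge1}\tr(u_\ell'a_\ell)$, so that $\|a\|=\|\alpha\|$. Let $\mathcal P$ be the orthogonal projection onto
\[
\mathcal V=\{(F\Theta_{\ell-1})_{\ell\ge1}:F\in\mathbb R^{k\times k}\}.
\]
Define $u_{h,\ell}=\sigma_j^{-1}\Theta_{h-\ell}'J_iJ_j'\,1\{\ell\le h\}$ and $v_h=u_h-\mathcal Pu_h$. Then $\beta_h=J_i'A^h\Gamma J_j+\eta\langle u_h,a\rangle$. For absolutely summable $u$, set
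\[
\mathbb N_T(u)=T^{-1/2}\sum_t\sum_{\ell\ge1}z_t'u_\ell z_{t-\ell},\qquad
\mathbb I_{T,h}=\sigma_j^{-1}T^{-1/2}\sum_t\sum_{m>j}(\Theta_h)_{im}z_{m,t}z_{j,t}.
\]
We prove the expansions with
\begin{equation}\label{rep}
Z^{LP}_{T,h}=\mathbb N_T(u_h)+\mathbb I_{T,h},\qquad Z^{VAR}_{T,h}=\mathbb N_T(\mathcal Pu_h)+\mathbb I_{T,h},\qquad b_h=-\langle v_h,a\rangle .
\end{equation}

The centered sums $T^{-1/2}\sum_t(z_tz_{t-\ell}'-\E z_tz_{t-\ell}')$ are bounded in $L_2$, uniformly in $\ell$. For $\ell\ge1$ the summands are martingale differences, and for $\ell=0$ their autocovariances are summable by the mixing condition. Hence any sample cross moment of absolutely summable filters of $z_t$ is within $O_p(T^{-1/2})$ of its mean. Joint normality in \eqref{rep} follows by truncating the lags and applying the central limit theorem of Ibragimov (1962). That theorem covers stationary sequences with $2+\delta$ moments whose mixing coefficients, raised to the power $\delta/(2+\delta)$, are summable.

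\emph{LP.} Let $w_t$ collect the controls. Since $\Gamma$ is triangular, substitution in \eqref{dgp} gives
\[
y_{j,t}=\gamma_1'w_t+\sigma_jz_{j,t}+\eta x_t,\qquad y_{i,t+h}=\beta_hy_{j,t}+\gamma_2'w_t+\xi_t+\eta x_t^*,
\]
where
\[
\xi_t=\sum_{\ell=1}^hJ_i'\Theta_{h-\ell}z_{t+\ell}+\sum_{m>j}(\Theta_h)_{im}z_{m,t}.
\]
Here $x_t$ is a summable filter of $z_{t-1},z_{t-2},\dots$. The term $x_t^*$ is a summable filter that does not involve $z_{j,t}$, because the total coefficient of $y_{i,t+h}$ on $z_{j,t}$ is $\sigma_j\beta_h$. Thus $\E w_tz_{j,t}$, $\E w_t\xi_t$, $\E x_t\xi_t$ and $\E z_{j,t}x_t^*$ all vanish.

The residual from regressing $y_{j,t}$ on $w_t$ is $\hat z_t=\sigma_jz_{j,t}+\eta x_t-(\hat\gamma_1-\gamma_1)'w_t$, with $\hat\gamma_1-\gamma_1=O_p(\eta+T^{-1/2})$. Consequently
\[
\hat\beta_h^{LP}-\beta_h=\frac{\sum_t\hat z_t(\xi_t+\eta x_t^*)}{\sum_t\hat z_t^2}=\frac1{\sigma_jT}\sum_tz_{j,t}\xi_t+O_p(\eta^2)+o_p(T^{-1/2}).
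\]
Shifting the time index gives the LP part of \eqref{rep}.

\emph{VAR.} Let $X_\ell=\eta a_\ell+T^{-1}\sum_tz_tz_{t-\ell}'$. Up to the stated remainder, the OLS formula gives
\[
\hat A-A=\Theta_0F(X),\qquad F(X)=\sum_{\ell\ge1}X_\ell\Theta_{\ell-1}'\Upsilon^{-1}.
\]
For square-summable $x$, the sequence $(F(x)\Theta_{\ell-1})_\ell$ is exactly $\mathcal Px$. Linearizing $\hat A^h$ therefore gives, up to the same remainder,
\[
J_i'(\hat A^h-A^h)\Gamma J_j=\big\langle u_h,(F(X)\Theta_{\ell-1})_\ell\big\rangle=\langle\mathcal Pu_h,X\rangle=\eta\langle\mathcal Pu_h,a\rangle+T^{-1/2}\mathbb N_T(\mathcal Pu_h).
\]
The middle equality extends to $X$ because both sides are linear forms with the same absolutely summable coefficients. By Frisch--Waugh, $\hat\Gamma J_j$ is the vector of horizon-zero LP coefficients with one lag. The LP expansion at $h=0$ then shows that $J_i'A^h(\hat\Gamma-\Gamma)J_j$ equals $T^{-1/2}\mathbb I_{T,h}$ up to the remainder. This proves \eqref{rep}.

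\emph{I.i.d.\ shocks.} Now $\operatorname{Cov}(\mathbb N_T(u),\mathbb N_T(\tilde u))=\langle u,\tilde u\rangle$, and $\mathbb N_T(u)$ is uncorrelated with $\mathbb I_{T,h}$. Hence
\[
C=\Omega=\Sigma^{LP}-\Sigma^{VAR}=\big(\langle v_h,v_{h'}\rangle\big)_{h,h'\le H}.
\]
Suppose $\sum_hc_hv_h=0$. Then $\sum_hc_hu_h$ is a finitely supported element of $\mathcal V$. It is zero, because every $\Theta_\ell$ is invertible. Since $u_{h,h}\ne0$ and $u_{h,\ell}=0$ for $\ell>h$, all $c_h$ vanish. So $\Omega>0$. Finally, $b'\Omega^{-1}b$ is the squared norm of the projection of $a$ onto $\operatorname{span}(v_h)$, and the elements of this span are absolutely summable. This gives the last two claims. $\square$

\bigskip\noindent\textbf{Proof of Theorem~\ref{t2}.} \emph{Continuity.} By induction, each $\mu_m$ is continuous in $(s_n)$, and the number of positive grid points is locally bounded. The bound $e^{f(\mu)}=O(\mu^{9/8})$ holds locally uniformly where $\sum_ns_n\ge9s_1$. It gives dominated convergence for the density part of $Q$, and it makes an atom negligible as its location tends to zero. So $g$ is continuous in $(Y,S)$ for $Y\ne0$.

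The vector $Ug(V'x;S)$ does not depend on which singular value decomposition is used, since $g$ commutes with rotations among coordinates with equal $s_n$. By compactness of the orthogonal group, it is a continuous function of $(C,\Omega,x)$ for $x\ne0$.

\emph{Parts (i) and (ii).} In the normal limit of Theorem~\ref{t1}, write $Z^{LP}=Z_0+C\Omega^{-1}(Z^{LP}-Z^{VAR})$, where $Z_0$ is independent of $Z^{LP}-Z^{VAR}$. The continuous mapping theorem gives
\[
W^{1/2}\sqrt T(\hat\beta^{JTLP}-\beta)\stackrel d\to W^{1/2}Z_0+U\{SY-g(Y)-S\theta\},
\]
with $Y\sim\mathcal N(\theta,I_H)$ independent of $Z_0$, and with $\theta=0$ in case (ii). Hence the risk is $R_0+r(g,\theta)$. Since $r$ is convex in $g$, Lemma~\ref{l1} gives $r(g,\theta)<\Lambda$. If $\chi=1$, the second inequality is Lemma~\ref{l3}. If $\chi<1$, it holds because $\Lambda\le s_1\sum_ns_n<10\lambda$.

\emph{Part (iii).} Here $\|Y_T\|\stackrel p\to\infty$, so it suffices to show that $\|g(Y)\|=O(1/\|Y\|)$ locally uniformly in $S$. This is clear for $g^{JS}$. For $g^{EW}$, with $s_1=1$, the inequality $\E_QG>0$ gives
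\[
\|g^{EW}\|^2\le\E_Q\sum_n\kappa_n^2Y_n^2\le2\bar\kappa_1\sum_ns_n .
\]
Also $\bar\kappa_n\ge s_H\bar\kappa_1$, so $\|g^{EW}\|\ge s_H\bar\kappa_1\|Y\|$. Together these give $\|g^{EW}\|\le2\sum_ns_n/(s_H\|Y\|)$. $\square$

\bigskip\noindent\textbf{Proof of Theorem~\ref{t3}.} By Theorem~\ref{t1}, $\|\theta\|\le\|\alpha\|$ and $R_0=\tr W\Sigma^{VAR}$. The estimator \eqref{est} with $g_n=\kappa_n(\mu^*)Y_n$ gives $R^*(M)\le R_0+P(M)$. We turn to the lower bounds.

\emph{Step 1: the limit experiment.} Restrict $a$ to $\operatorname{span}(v_h)$, and evaluate $\Theta_h,u_h,v_h,\Upsilon$ at the limiting $A,\Gamma$. Define
\[
\psi_0=\Theta_0^{-1}\dot\Gamma D^{1/2},\qquad \psi_\ell=\Theta_0^{-1}\dot A\,\Theta_{\ell-1}+a_\ell\quad(\ell\ge1).
\]
Under $\vartheta$, the variables $x_t=\Theta_0^{-1}(y_t-Ay_{t-1})$ equal $z_t+T^{-1/2}\sum_{\ell\ge0}\psi_\ell z_{t-\ell}$, plus $T^{-1}$ times a filter of $z_t$ with bounded $\ell_1$ norm.

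The vector $x=(\Upsilon^{-1/2}y_1,x_2,\dots,x_T)$ is a one-to-one function of the data, with law $\mathcal N(0,I+T^{-1/2}E_T)$. The matrix $E_T$ has bounded operator norm. Up to a matrix of bounded Frobenius norm, it is symmetric block Toeplitz, with $\psi_0+\psi_0'$ on the diagonal and $\psi_\ell$ on the $\ell$th subdiagonal. Under $\vartheta=0$ the vector $x$ is standard normal, and expanding the Gaussian density shows that the log likelihood ratio is
\begin{align*}
&\frac{x'E_Tx-\tr E_T}{2\sqrt T}-\frac{\tr E_T^2}{4T}+o_p(1)\\
&\qquad=T^{-1/2}\sum_t\sum_{\ell\ge0}z_t'\psi_\ell z_{t-\ell}-\frac12\sum_{\ell\ge0}\|\psi_\ell\|_F^2+o_p(1).
\end{align*}
We used that $\psi_0$ is strictly lower triangular. The first term on the right is asymptotically normal with variance $\sum_\ell\|\psi_\ell\|_F^2$, so the submodel is locally asymptotically normal.

The sequence $\psi$ is the orthogonal sum of $\psi_0$, an element of $\mathcal V$, and $a$. Let $\nu$ be orthonormal coordinates for the first two components. The vector $\theta$ gives orthonormal coordinates for $a$. In the limit experiment we thus observe independent $X\sim\mathcal N(\nu,I)$ and $Y\sim\mathcal N(\theta,I)$. Differentiating $\beta$,
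\[
\sqrt T\{\beta_h(\vartheta)-\beta_h(0)\}\to\sigma_j^{-1}J_i'\Theta_h\psi_0J_j+\big\langle\mathcal Pu_h,(\psi_\ell)_{\ell\ge1}\big\rangle+\langle v_h,a\rangle .
\]
In vector form this limit is $\Phi\nu+W^{-1/2}US\theta$, and \eqref{rep} shows that $\Phi\Phi'=\Sigma^{VAR}$.

\emph{Step 2: reduction to the canonical problem.} Let $\tilde\beta$ be any estimator. We may assume $R(\tilde\beta,0)<\infty$, since otherwise the lower bounds are trivial. Then $\sqrt T(\tilde\beta-\beta(0))$ is tight under $\vartheta=0$. By Prohorov's theorem and Le Cam's third lemma, it converges in law under every $\vartheta$ in the submodel, along a single subsequence.

Under local asymptotic normality, such limit laws are the laws of one randomized statistic in the limit experiment (van der Vaart, 1998, Theorems 9.3 and 9.4). Call it $\delta(X,Y)$. Its risk at $\vartheta$ is at most $R(\tilde\beta,\vartheta)$.

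Give $\nu$ the prior $\mathcal N(0,cI)$, and let $\hat\nu=cX/(1+c)$. Then $\nu-\hat\nu$ is independent of $(X,Y)$, with variance $cI/(1+c)$. The risk of $\delta$, averaged over $\nu$, therefore equals
\[
\frac c{1+c}R_0+\E\big\|U'W^{1/2}(\delta-\Phi\hat\nu)-S\theta\big\|^2 .
\]
The marginal law of $X$ does not depend on $\theta$, so averaging over $X$ and the randomization gives a function of $Y$ alone. By Jensen's inequality, there is thus a rule $g_c$ such that, for all $M$,
\[
\frac c{1+c}R_0+\sup_{\|\theta\|\le M}r(g_c,\theta)\le\sup_{\vartheta:\|\alpha\|\le M}R(\tilde\beta,\vartheta).
\]

\emph{Step 3: conclusion.} Lemma~\ref{l4} and $c\to\infty$ give $R^*(M)\ge R_0+P(M)-9\lambda/8$. Since $R^*(M)\le R_0+P(M)$, the last display also gives
\[
r(g_c,\theta)\le P(\|\theta\|)+\Reg(\tilde\beta)+R_0/(1+c)\quad\text{for all }\theta .
\]
Lemma~\ref{l5} and $c\to\infty$ yield $\Reg(\tilde\beta)\ge\lambda/125$. For $H\ge3$, Theorem~\ref{t2} and the monotonicity of $P$ give $\Reg(\hat\beta^{JTLP})\le(196+9/8)\lambda$. For $H\le2$, JTLP is LP, whose regret is at most $\Lambda+9\lambda/8<4\lambda$. $\square$

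\bigskip\noindent\textbf{Proof of Theorem~\ref{t4}.} In the limit, the VAR error is independent of the $X_h$. Hence
\[
R(\tilde\beta,\vartheta)=R_0+\sum_hW_{hh}\Omega_{hh}\,\varrho_h(m_h),\qquad \varrho_h(m)=\E(\delta_h(X)-m)^2,\quad X\sim\mathcal N(m,1),
\]
where $m_h=-b_h/\sqrt{\Omega_{hh}}$ and $\sum_hW_{hh}\Omega_{hh}=\Lambda$. By Theorem~\ref{t1}, the $m_h$ can be chosen freely.

(i) The estimator $X$ of a scalar normal mean is admissible (Hodges and Lehmann, 1951). By strict convexity of the loss, $\varrho_h\le1$ everywhere implies $\delta_h(x)=x$ a.e. For every $\delta_h$ that is not the identity, choose $m_h$ with $\varrho_h(m_h)>1$.

(ii) Define $x\ge0$ by $\Lambda x^2=\sum_hW_{hh}\Omega_{hh}\varrho_h(0)$. Since $R^*(0)\le R_0$, the regret is at least $\Lambda x^2$. The likelihood ratio of $\mathcal N(\sqrt2,1)$ to $\mathcal N(0,1)$ has second moment $e^2$, so Cauchy--Schwarz gives
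\[
\varrho_h(\sqrt2)\ge2-2\sqrt2\,e\,\varrho_h(0)^{1/2}.
\]
Take all $m_h=\sqrt2$ and use $R^*(M)\le R_0+\Lambda$. By concavity of the square root, the regret is at least $\Lambda(1-7.69x)$. Finally, $\max\{x^2,1-7.69x\}\ge1/64$.

(iii) For TLP, Stein's identity gives
\[
\varrho(m)=1+\E\big[(X^2-2)1\{|X|\le1\}+3X^{-2}1\{|X|>1\}\big].
\]
At $m=0$ this equals $4\{(2\pi e)^{-1/2}-\Pr(X>1)\}>0.33$. At $m=3$ we have $\Pr(|X|\le1)<0.023$ and $\E X^2=10$. Cauchy--Schwarz then gives $\varrho(3)\ge1-0.046+3(0.977)^2/10>1.24$. $\square$

\bigskip\noindent\textbf{Proof of Corollary~\ref{c1}.} Let $\bar\lambda=\sigma_j^{-2}\big(\sum_{m\ge0}\|\Theta_m'J_i\|\big)^2<\infty$. By Young's convolution inequality,
\[
\Big\|\sum_hc_hv_h\Big\|^2\le\Big\|\sum_hc_hu_h\Big\|^2\le\bar\lambda\sum_hc_h^2 ,
\]
so $\lambda\le\bar\lambda$. Since $\mathcal P$ has rank $k^2$, the same bound gives $\sum_h\|\mathcal Pu_h\|^2\le k^2\bar\lambda$. Also $\|u_h\|^2\to\Upsilon_{ii}/\sigma_j^2>0$ as $h\to\infty$. Hence $\Lambda/H\to\Upsilon_{ii}/\sigma_j^2$, and the regret claims follow from Theorems~\ref{t3} and \ref{t4}.

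Finally, $(s-\mu)_+^2\ge s^2/2-\mu^2$. Considering $\mu^2$ above and below $\Lambda/(4H)$ gives $P(M)\ge\frac14\Lambda\min\{1,M^2/H\}$, which diverges when $H,M\to\infty$. By Theorem~\ref{t3}, $R^*(M)\to\infty$ while the regret of JTLP stays bounded. $\square$

\end{document}
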